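# NUMERICAL SOLUTION OF QUANTUM MASTER EQUATIONS BY COUPLED QUANTUM TRAJECTORIES AT THE OPTIMAL RATE 1/N

Claude

*Autonomous unpublished manuscript*

Mean values of observables of open quantum systems are usually computed by averaging $N$ independent solutions of a stochastic Schrödinger equation, with an error of order $N^{-1/2}$. We first couple the $N$ wave functions so that no bias is introduced and the error becomes of order $N^{-1}$. The bound does not depend on the dimension, the Hamiltonian or the step size, and it requires no low-rank hypothesis. Then, we construct a recursive scheme that obtains the same quadratic gain in the total number of arithmetic operations. Finally, we prove that every randomized algorithm needs of order $1/\varepsilon$ products by the Hamiltonian to reach accuracy $\varepsilon$. Thus the new rate is optimal up to logarithmic factors.

## 1. Introduction.

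1.1. *Objectives.* We study the cost of computing $\operatorname{tr}(A\rho_T)$, where $A\in\mathbb C^{d,d}$ is self-adjoint and $\rho_t$ solves the quantum master equation

$$\frac{d}{dt}\rho_t=G\rho_t+\rho_tG^*+\sum_{k=1}^nL_k\rho_tL_k^*,\qquad \rho_0=y_0y_0^*. \tag{1}$$

Here $\|y_0\|=1$, $G=-\mathrm iH-\frac12\sum_kL_k^*L_k$, and $H$ is self-adjoint.

For large $d$ one writes $\operatorname{tr}(A\rho_T)=\mathbf E\langle Z_T,AZ_T\rangle$, where $Z$ solves a stochastic Schrödinger equation on $\mathbb C^d$ [9, 12]. Mora [19] constructed a norm-preserving exponential integrator for $Z$ and proved that its bias is of first order in the step size. However accurate the integrator, a root mean square error $\varepsilon$ requires about $\varepsilon^{-2}$ independent trajectories. Our objective is to lower this exponent from 2 to 1, and to show that it can go no lower.

Suppose that the $m$th time step is a completely positive map

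$$\Phi_m(\sigma)=\sum_{k=0}^{\nu-1}F_{m,k}\,\sigma F_{m,k}^*. \tag{2}$$

It turns $N$ wave functions into $\nu N$. To return to $N$, we keep the largest principal components and add the smallest ones, with random phases, to those of intermediate size.

SCHEME 1 (Coupled trajectories). Let $N=2r$ and $\hat\varrho_0=y_0y_0^*$. Given $\hat\varrho_{m-1}$, write $\Phi_m(\hat\varrho_{m-1})=\sum_{i\ge1}v_iv_i^*$, with mutually orthogonal, possibly zero, vectors such that $\|v_1\|\ge\|v_2\|\ge\cdots$. Draw new independent variables $\xi_{ij}$, uniform on $\{\pm1,\pm\mathrm i\}$, and set

$$x_j=\begin{cases}v_j,&1\le j\le r,\\ v_j+r^{-1/2}\sum_{i>N}\xi_{ij}v_i,&r<j\le N,\end{cases}\qquad \hat\varrho_m=\sum_{j=1}^Nx_jx_j^*.$$

No $d\times d$ matrix is formed. A step consists of the $\nu N$ products $F_{m,k}x_j$ and an orthogonalization, done through their Gram matrix. When the $\Phi_m$ are the propagators of (1), we prove that $\hat\varrho_M$ is a density operator with mean $\rho_T$ and that

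$$\mathbf E|\operatorname{tr}(A\hat\varrho_M)-\operatorname{tr}(A\rho_T)|^2\le\frac{8J\|A\|^2}{N^2},\qquad J=\sum_{k=1}^n\int_0^T\operatorname{tr}(L_k\rho_tL_k^*)\,dt. \tag{3}$$

The constant $J$ is the mean number of quantum jumps. The scheme does not use $A$, so one run serves for any observable. The analogue of (3) holds for every discretization by quantum channels, also in infinite dimension (Theorem 1).

Our second objective is a bound for the whole computation, time discretization included. For sparse matrices, orthogonalizing $N$ vectors costs about as much as propagating $N^2$ of them. We therefore design a second scheme, which never multiplies the wave functions by a dense matrix. Let $\|A\|\le1$ and $\theta=\max\{1,T\|G\|\}$, and let $S\ge d$ bound the cost of a product of $G$, $L_k$ or $A$ by a vector. Up to logarithmic factors, Theorem 3 shows that accuracy $\varepsilon$ is reached

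- by Scheme 1 with $n\theta^{3/2}\varepsilon^{-1}$ matrix-vector products;
- by Scheme 2 with $n\theta^3S\varepsilon^{-1}+n^3\theta^7\varepsilon^{-3}$ arithmetic operations in all.

Leaving aside factors polynomial in $n$ and $\theta$, the best general bounds known to us are $Sd$, for the direct integration of (1), and $S\varepsilon^{-2}$, for independent trajectories. Trajectories are thus the faster method when $d\ge\varepsilon^{-2}$. In all of this range our cost is $S\varepsilon^{-1}$. Theorem 4 shows that $c/\varepsilon$ products are necessary, even when $n$ and $\theta$ are polylogarithmic in $1/\varepsilon$.

Section 2 fixes notation. Sections 3 and 4 analyze Schemes 1 and 2 for general sequences of maps (2). Section 5 applies them to (1). Section 6 proves the lower bound.

1.2. *Motivation.* Equation (1) models a quantum system in contact with a memoryless environment. Once a good integrator is available, sampling is what limits its simulation. In the oscillator experiment of [19], the error observed at the finest step is 0.037, while the half-length of the confidence interval is 0.099.

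Le Bris, Rouchon and Roussel [15] reduce the variance with a low-rank control variate. Cao, He and Li [5] find the unravellings that minimize the instantaneous growth of the variance of a given observable. These methods improve the constant in front of $N^{-1/2}$. Deterministic low-rank methods [2, 7, 14, 17] have no statistical error, but they need $\rho_t$ to be close to a matrix of rank $N$. Without its random terms, Scheme 1 is essentially the rank truncation of [7, 17].

For the trace of one positive matrix that can be applied to vectors, Meyer, Musco, Musco and Woodruff [18] proved that deflation followed by random probing has error $O(1/N)$. This is the result closest to ours, and Lemma 1 rests on its principle. It does not apply to (1), since products by $\rho_T$ are not available. We need a compression that can be iterated: it has to preserve positivity and trace, and its variance has to vanish with the step size. Unbiased low-rank approximations that are optimal in the Frobenius norm appear in [3, 4], and randomized truncations of tensor networks and pure states in [11, 13]. A Frobenius bound does not give (3), because $\|A\|_2$ can be as large as $\sqrt d\,\|A\|$. The other tools that we borrow are credited where they are used.

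## 2. Notation.

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms. For self-adjoint $B$ we put $\operatorname{osc}(B)=\inf_{c\in\mathbb R}\|B-cI\|$. The letter $K$ denotes absolute constants, except in Section 4, where it may depend on the number $\kappa$ defined below. Arithmetic operations, comparisons, square roots and uniform random draws have unit cost.

A *chain* is a sequence $\Phi_1,\dots,\Phi_M$ of maps (2), where the $F_{m,k}:\mathfrak h_{m-1}\to\mathfrak h_m$ are bounded operators between Hilbert spaces. Given a unit vector $y_0\in\mathfrak h_0$ and a bounded self-adjoint $A$ on $\mathfrak h_M$, we set

$$\varrho_0=y_0y_0^*,\quad\varrho_m=\Phi_m(\varrho_{m-1}),\qquad A_M=A,\quad A_{m-1}=\sum_kF_{m,k}^*A_mF_{m,k}.$$

The chain is *conservative* if each $\Phi_m$ preserves the trace. It is *$\kappa$-stable*, with $\kappa\ge1$, if $\operatorname{tr}\Phi_m\cdots\Phi_{j+1}(\sigma)\le\kappa\operatorname{tr}\sigma$ for all $j<m$ and $\sigma\ge0$. In this case $\|A_m\|\le\kappa\|A\|$.

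A *phase* is a variable uniform on $\{\pm1,\pm\mathrm i\}$. If the $\xi_u$ are independent phases, then the variables $\xi_u$, $\bar\xi_u$ and $\bar\xi_u\xi_v$ ($u\ne v$) are centered and orthonormal.

## 3. Coupled trajectories for general chains.

3.1. *One step.* Let $\sigma=\sum_iv_iv_i^*$ have finite rank, with the $v_i$ orthogonal and $\lambda_i=\|v_i\|^2$ nonincreasing. Let $\hat\sigma=\sum_{j\le N}x_jx_j^*$, with $x_j$ as in Scheme 1.

LEMMA 1. *We have $\operatorname{tr}\hat\sigma=\operatorname{tr}\sigma$ and $\mathbf E\hat\sigma=\sigma$. For every bounded self-adjoint $B$,*

$$\operatorname{Var}\operatorname{tr}(B\hat\sigma)\le\frac{8}{N^2}\operatorname{osc}(B)^2\,(\operatorname{tr}\sigma)\sum_{i>N}\lambda_i .$$

PROOF. Put $b_{il}=\langle v_i,Bv_l\rangle$. Expanding $\langle x_j,Bx_j\rangle$ gives

$$\operatorname{tr}B(\hat\sigma-\sigma)=\sum_{j=r+1}^N\Big(\frac1{\sqrt r}\sum_{i>N}(\xi_{ij}b_{ji}+\bar\xi_{ij}b_{ij})+\frac1r\sum_{\substack{i,l>N\\ i\ne l}}\bar\xi_{lj}\xi_{ij}b_{li}\Big).$$

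The right-hand side is centered, and it vanishes for $B=I$. This proves the first two claims. By orthonormality, its variance is

$$\frac2r\sum_{i>N}\sum_{j=r+1}^N|b_{ji}|^2+\frac1r\sum_{\substack{i,l>N\\ i\ne l}}|b_{li}|^2\le\frac2r\sum_{i>N}\sum_{j>r}|\langle v_j,Bv_i\rangle|^2\le\frac{2\lambda_{r+1}}r\sum_{i>N}\|Bv_i\|^2 ,$$

where the last step is Bessel's inequality. Now use $\lambda_{r+1}\le\operatorname{tr}\sigma/r$. Since the trace is preserved, $B$ may be replaced by $B-cI$. □

3.2. *Rate of convergence.*

THEOREM 1. *For every chain, Scheme 1 satisfies $\mathbf E\hat\varrho_m=\varrho_m$.*

(i) *If the chain is conservative, then $\operatorname{tr}\hat\varrho_m=1$ and*

$$\operatorname{Var}\operatorname{tr}(A\hat\varrho_M)\le\frac8{N^2}\sum_{m=1}^Mp_m\operatorname{osc}(A_m)^2,\qquad p_m=1-\operatorname{tr}(F_{m,0}\varrho_{m-1}F_{m,0}^*).$$

(ii) *If the chain is $\kappa$-stable and $N^2\ge16\kappa^2M$, then*

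$$\operatorname{Var}\operatorname{tr}(A\hat\varrho_M)\le16\kappa^4M\|A\|^2/N^2.$$

PROOF. Let $\sigma_m=\Phi_m(\hat\varrho_{m-1})$, and let $\delta_m$ be the sum of all but its $N$ largest eigenvalues. By Lemma 1, the mean of $\hat\varrho_m$ given the earlier steps is $\sigma_m$. Hence $\mathbf E\hat\varrho_m=\varrho_m$, and $\operatorname{tr}(A_m\hat\varrho_m)$ is a martingale with increments $\operatorname{tr}A_m(\hat\varrho_m-\sigma_m)$. Therefore

$$\operatorname{Var}\operatorname{tr}(A\hat\varrho_M)\le\frac8{N^2}\sum_{m=1}^M\operatorname{osc}(A_m)^2\,\mathbf E(\delta_m\operatorname{tr}\hat\varrho_m). \tag{4}$$

In case (i) all traces equal 1. The operator $\sigma_m$ dominates $F_{m,0}\hat\varrho_{m-1}F_{m,0}^*$, whose rank is at most $N$. By monotonicity of the eigenvalues, $\delta_m\le1-\operatorname{tr}(F_{m,0}\hat\varrho_{m-1}F_{m,0}^*)$. Thus $\mathbf E\delta_m\le p_m$.

In case (ii), let $w=\max_m\mathbf E(\operatorname{tr}\hat\varrho_m)^2$. It is finite, since all variables take finitely many values. Apply (4) to the chain stopped at each $m$, with $A=I$, and use $\delta_m\le\operatorname{tr}\hat\varrho_m$. We get $w\le\kappa^2+8\kappa^2Mw/N^2$, and so $w\le2\kappa^2$. Substituting this in (4) completes the proof. □

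COROLLARY 1. *Let $h=T/M$, and let each $\Phi_m$ be the propagator of* (1) *over a time $h$. Then* (3) *holds.*

PROOF. By Duhamel's formula, the propagator over a time $s$ is the sum of $\sigma\mapsto e^{sG}\sigma e^{sG^*}$ and a completely positive map. So we may take $F_{m,0}=e^{hG}$, and

$$p_m=\sum_k\int_0^h\operatorname{tr}(L_ke^{sG}\varrho_{m-1}e^{sG^*}L_k^*)\,ds\le\sum_k\int_{(m-1)h}^{mh}\operatorname{tr}(L_k\rho_tL_k^*)\,dt.\qquad\square$$

REMARK 1. A simple first order conservative chain is given by

$$F_{m,0}=(I+hG/2)R,\qquad F_{m,k}=\sqrt h\,L_kR,\qquad R=(I-hG/2)^{-1}.$$

Indeed, $\|(I-hG/2)x\|^2-\|(I+hG/2)x\|^2=h\sum_k\|L_kx\|^2$. Since $\|R\|\le1$, we have $p_m\le h\|\sum_kL_k^*L_k\|$. The variance is then at most $8T\|\sum_kL_k^*L_k\|\,\|A\|^2/N^2$, for all $h$ and $H$. If $\operatorname{osc}(A_m)$ decays exponentially in $T-mh$, Theorem 1(i) gives a bound that is also uniform in $T$. The theorem applies as well to the channels constructed in [20] for unbounded $H$ and $L_k$.

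## 4. A scheme with almost linear arithmetic cost.

In this section the chain is $\kappa$-stable, $\|A\|\le1$ and $\dim\mathfrak h_m\le S$. Each of $F_{m,k}$ and $A$ can be applied to a vector in at most $S$ operations.

THEOREM 2. *Let $0<\varepsilon<1/2$ and $\ell=\log(\nu M/\varepsilon)$. Scheme 2 below returns an unbiased estimate of $\operatorname{tr}(A\varrho_M)$ with variance at most $\varepsilon^2$. Its number of operations is at most*

$$K\ell^4\big(\nu M^3S\varepsilon^{-1}+\nu^3M^7\varepsilon^{-3}\big).$$

We shall merge the wave functions at random, which is cheap, and subtract most of the resulting noise afterwards. This noise is an explicit linear function of certain small matrices $Y^*A_mY$. It is enough to know them with a lower accuracy, and so they can be computed recursively.

4.1. *Sweeps and control variates.* Fix $0\le j\le M$, an integer $b$, and a matrix $B$ with $r$ columns in $\mathfrak h_j$ and $\|B\|_2=1$. The *sweep of width $b$ from $(j,B)$* starts with $X_j^1=B$ and $X_j^2=\dots=X_j^b=0$.

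For $m=j+1,\dots,M$, form the $\nu b$ matrices $Y_m^u=F_{m,k}X_{m-1}^\alpha$, where $u=(k,\alpha)$, and place them side by side in a matrix $Y_m$. Draw independent phases $\xi_u$ and independent labels $\beta_u$, uniform on $\{1,\dots,b\}$. Set

$$X_m^\alpha=\sum_{u:\,\beta_u=\alpha}\xi_uY_m^u .$$

This is a block form of the iterated count sketch (cf. [1]). For a matrix $\Gamma$ with $r\times r$ blocks $\Gamma^{uv}$, define

$$\mathcal N_m(\Gamma)=\sum_{u\ne v}\mathbf 1_{\{\beta_u=\beta_v\}}\bar\xi_u\xi_v\Gamma^{uv},$$

with the phases and labels of step $m$. For fixed $\Gamma$, this matrix is centered, and

$$\mathbf E\|\mathcal N_m(\Gamma)\|_2^2\le\frac{\|\Gamma\|_2^2}b,\qquad\mathbf E|\operatorname{tr}\mathcal N_m(\Gamma)|^2\le\frac1b\sum_{u,v}|\operatorname{tr}\Gamma^{uv}|^2. \tag{5}$$

The matrices $Q_m=\sum_\alpha(X_m^\alpha)^*A_mX_m^\alpha$ satisfy

$$Q_j=B^*A_jB,\qquad Q_m-Q_{m-1}=\mathcal N_m(Y_m^*A_mY_m). \tag{6}$$

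LEMMA 2. *Let $b\ge2\kappa^2M$ and $\mu=\sum_\alpha\|X_M^\alpha\|_2^2$. Then $\mathbf E\|Y_m\|_2^4\le2\kappa^2$ and $\mathbf E\mu^2\le2\kappa^2$. Suppose further that, before the phases and labels of step $m$ are drawn, we compute a matrix $\Gamma_m$ with*

$$\mathbf E\big(\|\Gamma_m-Y_m^*A_mY_m\|_2^2\mid Y_m\big)\le\eta\|Y_m\|_2^4.$$

*Then $\hat Q=Q_M-\sum_m\mathcal N_m(\Gamma_m)$ has mean $B^*A_jB$, and*

$$\mathbf E\|\hat Q-B^*A_jB\|_2^2\le2\kappa^2M\eta/b.$$

PROOF. The case $j=M$ is trivial. Otherwise let $w=\max_m\mathbf E\|Y_m\|_2^4<\infty$. Stop the chain at some $p>j$ and take $I$ as the observable. Then $t_m=\operatorname{tr}Q_m$ is a martingale with $0\le t_j\le\kappa$, $t_{p-1}=\|Y_p\|_2^2$ and $t_p=\sum_\alpha\|X_p^\alpha\|_2^2$. Moreover,

$$|\operatorname{tr}((Y_m^u)^*A_mY_m^v)|\le\kappa\|Y_m^u\|_2\|Y_m^v\|_2.$$

Hence (5) and (6) give $\mathbf Et_m^2\le\kappa^2+\kappa^2Mw/b\le\kappa^2+w/2$. It follows that $w\le2\kappa^2$, and then that $\mathbf E\mu^2\le2\kappa^2$.

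Returning to the observable $A$, we see from (6) that

$$\hat Q-B^*A_jB=\sum_m\mathcal N_m(Y_m^*A_mY_m-\Gamma_m).$$

The summands are martingale differences. By (5), each has second moment at most $\eta w/b$. □

4.2. *Reduction of the number of columns.* We use two known facts.

(F1) [21, Theorem 1.1] If $U_1,\dots,U_r$ are independent positive semidefinite matrices of size at most $k$, with $\|U_i\|\le R$ and $\sum_i\mathbf EU_i=I$, then $\sum_iU_i\ge I/2$ with probability at least $1-ke^{-1/(8R)}$.

(F2) [8] For $k\ge1$ and $0<\lambda<1/2$, there is a random sparse sign matrix $\Pi$, suitably scaled, with at most $Kk\log(k/\lambda)$ rows and $K\log(k/\lambda)$ nonzero entries per column, that has the following property. For each real subspace of dimension at most $2k$, with probability at least $1-\lambda$ all its vectors satisfy $\frac12\|x\|^2\le\|\Pi x\|^2\le2\|x\|^2$.

Taking real and imaginary parts extends (F2) to complex subspaces of dimension at most $k$. The next lemma is a version of sketched ridge regression.

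LEMMA 3. *Let $Y$ have $k$ columns, at most $S$ rows and $\|Y\|_2=1$. Let $0<\lambda<1/2$ and $r=\lceil16\lambda^{-1}\log(k/\lambda)\rceil$. With $K(k+r)(S+(k+r)^2)\log(k/\lambda)$ operations one can compute a random matrix $B$ with $r$ columns, and a random $C\in\mathbb C^{r,k}$, such that*

$$\|B\|_2=1,\qquad\|C\|^2\le8,\qquad\mathbf E\|Y-BC\|^2\le40\lambda.$$

PROOF. Draw the columns $b_i$ of $B$ independently, choosing a column $y$ of $Y$ with probability $\|y\|^2$ and setting $b_i=y/(\sqrt r\|y\|)$. Draw $\Pi$ as in (F2), and put

$$C=\big((\Pi B)^*\Pi B+\lambda I\big)^{-1}(\Pi B)^*\Pi Y.$$

If $\|C\|^2>8$, which is decided by Gaussian elimination on $8I-CC^*$, replace $C$ by 0. The bound for the cost is immediate.

Let $W=(YY^*+\lambda I)^{-1/2}$. On the range of $Y$, apply (F1) to $U_i=W(b_ib_i^*+\lambda I/r)W$, with $R=2/(r\lambda)$. Outside an event of probability at most $2\lambda$, we then have

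$$YY^*+\lambda I\le2(BB^*+\lambda I),$$

and the inequalities of (F2) hold on the range of $Y$. Suppose that this is so, fix $x$, and let $\phi(c)=\|Yx-Bc\|^2+\lambda\|c\|^2$. Then

$$\min\phi=\lambda\langle Yx,(BB^*+\lambda I)^{-1}Yx\rangle\le2\lambda\|x\|^2.$$

Before the test on $\|C\|$, the vector $Cx$ minimizes $\|\Pi(Yx-Bc)\|^2+\lambda\|c\|^2$, a function that lies between $\phi/2$ and $2\phi$. Hence $\phi(Cx)\le8\lambda\|x\|^2$. So $C$ passes the test, and $\|Y-BC\|^2\le8\lambda$. On the exceptional event, $\|Y-BC\|^2\le(1+\sqrt8)^2\le16$. □

4.3. *The recursion.* Put $a=\lceil3072\kappa^2\rceil$. For a matrix $Y$ with columns in $\mathfrak h_j$ and for $\eta>0$, we define an estimate $\mathrm{Est}(j,Y,\eta)$ of $Y^*A_jY$. It is 0 if $Y=0$ or $\eta\ge\kappa^2$. Otherwise it is computed as follows, with new random variables.

(a) Apply Lemma 3 to $Y/\|Y\|_2$ with $\lambda=\eta/a$. This gives $r$, $B$ and $C$.

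(b) Run the sweep of width $b=aM^2$ from $(j,B)$, and compute $\Gamma_m=\mathrm{Est}(m,Y_m,2M\eta)$ for $j<m\le M$.

(c) Estimate $Q_M$ by sampling rows, as in [10]. Let $x_i$ run over the rows of all the $X_M^\alpha$, and $x_i'$ over the corresponding rows of the $AX_M^\alpha$, so that $Q_M=\sum_ix_i^*x_i'$. Let $\tilde Q$ be the average of $r$ independent copies of $\mu x_i^*x_i'/\|x_i\|^2$, where $i$ has probability $\|x_i\|^2/\mu$. If $\mu=0$, let $\tilde Q=0$.

(d) Return $\|Y\|_2^2\,C^*\big(\tilde Q-\sum_m\mathcal N_m(\Gamma_m)\big)C$.

LEMMA 4. $\mathbf E\|\mathrm{Est}(j,Y,\eta)-Y^*A_jY\|_2^2\le\eta\|Y\|_2^4$.

PROOF. We use backward induction on $j$, for all $Y$ and $\eta$ at once; for $j=M$ there are no recursive calls. We may assume that $\|Y\|_2=1$. Since $\|Y^*A_jY\|_2\le\kappa$, we may also assume that $\eta<\kappa^2$. The error is

$$C^*(\tilde Q-Q_M)C+C^*(\hat Q-B^*A_jB)C+\big((BC)^*A_jBC-Y^*A_jY\big).$$

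Given the sweep, each sample in (c) has mean $Q_M$ and second moment at most $\mu\sum_i\|x_i'\|^2\le\mu^2$. Thus Lemma 2, applied conditionally on $(B,C)$, gives

$$\mathbf E\|\tilde Q-Q_M\|_2^2\le2\kappa^2/r\le2\kappa^2\lambda.$$

The same lemma and the induction hypothesis give

$$\mathbf E\|\hat Q-B^*A_jB\|_2^2\le\frac{2\kappa^2M\cdot2M\eta}{aM^2}=4\kappa^2\lambda.$$

The Hilbert–Schmidt norm of the third term is at most

$$\kappa\|Y-BC\|(\|Y\|_2+\|BC\|_2)\le4\kappa\|Y-BC\|.$$

As $\|C\|^4\le64$, the mean square error is at most $3(128+256+640)\kappa^2\lambda=3072\kappa^2\lambda\le\eta$. □

SCHEME 2 (Corrected sweep). Run the sweep of width $b_0=\lceil2\kappa^2M^2/\varepsilon\rceil$ from $(0,y_0)$, with $\Gamma_m=\mathrm{Est}(m,Y_m,M\varepsilon)$. Compute the scalar $Q_M$ exactly, and return the real part of $Q_M-\sum_m\mathcal N_m(\Gamma_m)$.

PROOF OF THEOREM 2. By Lemmas 2 and 4, the output has mean $\langle y_0,A_0y_0\rangle=\operatorname{tr}(A\varrho_M)$ and variance at most $2\kappa^2M^2\varepsilon/b_0\le\varepsilon^2$.

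Let $z$ be the largest number of columns of a matrix $Y_m$ or $B$ in the whole computation. Every call has $\eta\ge\varepsilon$, so $z\le K\nu M^2\varepsilon^{-1}\log(az/\varepsilon)$. Using $\log x\le\sqrt x$, we deduce that $\log(az/\varepsilon)\le K\ell$, and hence that $z\le K\nu M^2\ell/\varepsilon$.

At depth $i\ge1$ of the recursion there are at most $M^i$ calls, all with $\eta=2^{i-1}M^i\varepsilon$. A nontrivial call has $r\le K\ell/\eta$ and creates at most $K\nu M^3r$ column vectors. The outer sweep creates at most $K\nu Mb_0$ of them. Summing the geometric series, the total number of column vectors is at most $K\nu M^3\ell/\varepsilon$.

The sweeps, step (c), the maps $\mathcal N_m$, the products in (d) and Lemma 3 together cost at most $K\ell(S+z^2)$ operations per column vector. The product of the last two bounds gives the assertion. □

REMARK 2. A circuit of $M$ noisy two-qubit gates on $q$ qubits is a conservative chain with $\nu\le16$ and $S\le K2^q$. Hence the mean of a Pauli observable is computed with $M^32^q\varepsilon^{-1}+M^7\varepsilon^{-3}$ operations, up to logarithms. Independent trajectories need $M2^q\varepsilon^{-2}$, and density matrices need $M4^q$.

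## 5. Complexity of the quantum master equation.

THEOREM 3. *Let $\|A\|\le1$ and $0<\varepsilon<1/2$. Let a number $\theta\ge\max\{1,T\|G\|\}$ be given, and put $\ell=\log(n\theta/\varepsilon)$. Then $\operatorname{tr}(A\rho_T)$ can be computed with root mean square error at most $\varepsilon$ in each of the following ways:*

(i) *by Scheme 1, with at most $Kn\theta^{3/2}\ell^{9/2}\varepsilon^{-1}$ products of $G$, $L_1,\dots,L_n$ or $A$ by a vector;*

(ii) *by Scheme 2, with at most $K\ell^{14}(n\theta^3S\varepsilon^{-1}+n^3\theta^7\varepsilon^{-3})$ operations, if each such product costs at most $S\ge d$.*

A time discretization of fixed order would add a power of $1/\varepsilon$ to the cost. Completely positive schemes of high order are obtained in [6, 16] by nested quadrature of the Duhamel series, but their number of terms grows exponentially with the order. We avoid this growth by working with Taylor coefficients in time, which lets us factor each step into a few short maps.

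LEMMA 5. *There is a $128$-stable chain with $\mathfrak h_0=\mathfrak h_M=\mathbb C^d$ such that*

$$\|\varrho_M-\rho_T\|_1\le\varepsilon,\qquad M\le K\theta\ell,\qquad\nu\le Kn\ell,\qquad\dim\mathfrak h_m\le K\ell d.$$

*Each $F_{m,k}$ is applied with $K\ell^2$ products by $G,L_1,\dots,L_n$ and $K\ell^2d$ further operations.*

PROOF. Let $M_0=\lceil8\theta\rceil$, $h=T/M_0$ and $q=\lceil\log_2(32M_0/\varepsilon)\rceil$. Put $\tilde G=2hG$ and $\tilde L_k=\sqrt{2h}L_k$. Then $\|\tilde G\|\le1/4$ and $\sum_k\tilde L_k^*\tilde L_k=-\tilde G-\tilde G^*\le I/2$. The propagator $\mathcal T$ of (1) over a time $h$ is $\mathcal T(\sigma)=\sum_{j\ge0}\sigma_j(1/2)$, where

$$\sigma_0(z)=e^{z\tilde G}\sigma e^{z\tilde G^*},\qquad\sigma_j(z)=\sum_k\int_0^ze^{(z-s)\tilde G}\tilde L_k\sigma_{j-1}(s)\tilde L_k^*e^{(z-s)\tilde G^*}ds.$$

*Step 1: Taylor coefficients.* Let $\mathcal H$ be the Hilbert space of series $f(z)=\sum_if_iz^i$, with $f_i\in\mathbb C^d$ and $\|f\|^2=\sum_i\|f_i\|^2$. Matrices act on each coefficient. For $c\in[0,1]$ and $z\in[0,1/2]$, define

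$$(Ux)(z)=e^{z\tilde G}x,\qquad(V_cf)(z)=e^{(1-c)z\tilde G}f(cz),\qquad\Lambda_zf=f(z).$$

Both $\|U\|^2$ and $\|V_c\|^2$ are at most $e^{1/2}<2$. Hence the maps

$$\mathcal M_j(\Sigma)=\sum_k\int_0^1c^{j-1}V_c\tilde L_k\Sigma\tilde L_k^*V_c^*\,dc,\qquad j\ge1,$$

do not increase the trace of positive operators. Let $\sigma$ be a density operator, $\Sigma_0=U\sigma U^*$ and $\Sigma_j=\mathcal M_j(\Sigma_{j-1})$. Then $\operatorname{tr}\Sigma_j\le2$. Since $\Lambda_zV_c\tilde L_k=e^{(1-c)z\tilde G}\tilde L_k\Lambda_{cz}$, induction and the substitution $s=cz$ show that

$$\sigma_j(z)=z^j\Lambda_z\Sigma_j\Lambda_z^*.$$

*Step 2: truncation.* Let $\pi$ be the orthogonal projection onto the polynomials of degree less than $q$, and let $\Lambda=\Lambda_{1/2}$. We have $\|\Lambda\|^2=4/3$ and $\|\Lambda(I-\pi)\|=2^{-q}\|\Lambda\|$. The completely positive map

$$\Psi(\sigma)=\sum_{j<q}2^{-j}\Lambda\pi\Sigma_j\pi\Lambda^*$$

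therefore satisfies

$$\|\Psi(\sigma)-\mathcal T(\sigma)\|_1\le\frac{16}3\,2^{-q}\sum_{j<q}2^{-j}+\frac83\sum_{j\ge q}2^{-j}\le16\cdot2^{-q}\le\frac{\varepsilon}{2M_0}.$$

In particular, $\operatorname{tr}\Psi^m(\sigma)\le e^{\varepsilon/2}\le2$ for $m\le M_0$. The map $\mathcal T$ contracts the trace norm. So the identity

$$\Psi^{M_0}-\mathcal T^{M_0}=\sum_{m<M_0}\mathcal T^{M_0-m-1}(\Psi-\mathcal T)\Psi^m$$

gives $\|\Psi^{M_0}(\rho_0)-\rho_T\|_1\le\varepsilon$.

*Step 3: factorization.* The coefficient of $z^p$ in $V_cf$ is

$$\sum_{i\le p}\frac{(1-c)^{p-i}c^i}{(p-i)!}\,\tilde G^{p-i}f_i .$$

Thus $\pi V_c=\pi V_c\pi$, this operator is a polynomial in $c$ of degree less than $q$, and it is applied with at most $q^2$ products by $G$. Let $c_i$ and $w_i>0$ be the $2q$ Gauss–Legendre nodes and weights on $[0,1]$, which we regard as precomputed constants. For $j\le q$, this rule evaluates $\pi\mathcal M_j(\Sigma)\pi$ exactly.

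It follows that $\Psi$ is the composition of the following $q+2$ maps of the form (2), with intermediate space $\pi\mathcal H\oplus\mathbb C^d$. The first has the single operator $x\mapsto(\pi Ux,0)$. Next, for $j=1,\dots,q$, comes the map whose $2qn+2$ operators send $(f,x)$ to

$$\big((w_ic_i^{j-1})^{1/2}\pi V_{c_i}\tilde L_kf,\,0\big),\qquad\big(0,\,2^{-(j-1)/2}\Lambda f\big),\qquad(0,x).$$

After it, the two diagonal blocks of the state are $\pi\Sigma_j\pi$ and $\sum_{i<j}2^{-i}\Lambda\pi\Sigma_i\pi\Lambda^*$. The last map has the single operator $(f,x)\mapsto x$. Our chain consists of $M_0$ copies of this sequence.

Within one copy, the first map multiplies the trace by at most 2, and any run of consecutive later maps by at most $1+\frac43\sum_{j\ge0}2^{-j}<4$. A segment of the chain consists of complete copies and at most two partial ones. Hence $\kappa=8\cdot2\cdot8$ is a stability constant. □

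PROOF OF THEOREM 3. Take the chain of Lemma 5 for the accuracy $\varepsilon/2$. For (i), let $N$ be the least even integer with $N\ge8\kappa^2\sqrt M/\varepsilon$. By Theorem 1(ii), the standard deviation is at most $\varepsilon/2$. The number of products is at most $K\ell^2\nu MN\le Kn\theta^{3/2}\ell^{9/2}/\varepsilon$. For (ii), apply Theorem 2 with $\varepsilon/2$ and $K\ell^2S$ in place of $\varepsilon$ and $S$. □

## 6. Optimality of the rate.

No representation by $N$ wave functions can improve the power of $N$ in (3). Let $d=2N$ be a power of 2 and $\rho=I/d$. Any self-adjoint $\hat\varrho$ of rank at most $N$ has $\|\hat\varrho-\rho\|_2^2\ge N/d^2$. So the average of $|\operatorname{tr}A(\hat\varrho-\rho)|^2$ over the $d^2$ Pauli matrices $A$ is at least $1/(8N^2)$.

We now prove a bound for arbitrary algorithms. An algorithm knows $y_0$, $A$ and the $L_k$. It may use randomness and unlimited computation. It learns about $H$ only through products $Hx$ at adaptively chosen vectors $x$; a product by $G$ or $G^*$ is equivalent to one of these.

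THEOREM 4. *For every small enough $\varepsilon>0$ there are $d\le1/\varepsilon$, $n\le\log_2(1/\varepsilon)$ and data $y_0,A,L_1,\dots,L_n$, with $\|A\|=1$ and $\|\sum_kL_k^*L_k\|=4n\log n$, that have the following property. Any algorithm that computes $\operatorname{tr}(A\rho_1)$ with root mean square error at most $\varepsilon$, for every self-adjoint $H$ with $\|H\|\le1/2$, uses more than $2^{-16}/\varepsilon$ products in the worst case.*

Choose $D=2^n$ with $1/256<D\varepsilon\le1/128$, and work on $\mathbb C^2\otimes\mathbb C^D$. Write $\sigma^x,\sigma^y,\sigma^z$ for the Pauli matrices, and $\sigma_k^z$ for $\sigma^z$ acting on the $k$th factor of $\mathbb C^D=(\mathbb C^2)^{\otimes n}$. Let all the coordinates of $y_0$ be equal, and set

$$A=\sigma^y\otimes I,\qquad L_k=\sqrt\gamma\,I\otimes\sigma_k^z,\qquad\gamma=4\log n,\qquad H=\begin{pmatrix}0&0\\0&B\end{pmatrix}.$$

Let $f(B)$ be the resulting value of $\operatorname{tr}(A\rho_1)$.

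LEMMA 6. *Let $\|B\|\le1/2$, and let $P$ be an orthogonal projection of rank $k=D/256$. Then the derivative of $f$ at $B$ in the direction $I-P$ is at most $-1/4$.*

PROOF. Write

$$2\rho_t=\begin{pmatrix}\omega_t&c_t^*\\c_t&\omega_t'\end{pmatrix}.$$

Then $f(B)=\operatorname{Im}\operatorname{tr}c_1$, $\omega_t=\big(\frac12(I+e^{-2\gamma t}\sigma^x)\big)^{\otimes n}$, $\operatorname{tr}\omega_t'=1$, and

$$\dot c_t=-\mathrm iBc_t+\gamma\sum_{l=1}^n(\sigma_l^zc_t\sigma_l^z-c_t),\qquad c_0=\omega_0.$$

The first term generates isometries of the trace norm, and the second generates averages of unitary conjugations. By Trotter's formula, the propagator $\mathcal S_t$ of this equation contracts the trace norm. Thus $\|c_t\|_1\le1$ and $|\frac d{dt}\operatorname{tr}c_t|\le1/2$, so that $\operatorname{Re}\operatorname{tr}c_1\ge1/2$. By Duhamel's formula, the derivative in question is

$$\operatorname{Im}\Big(-\mathrm i\int_0^1\operatorname{tr}\mathcal S_{1-t}\big((I-P)c_t\big)\,dt\Big)\le-\frac12+\int_0^1\|Pc_t\|_1\,dt.$$

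The positivity of $\rho_t$ implies that $c_tc_t^*\le\|\omega_t\|\,\omega_t'$. For $t\ge1/8$ we have $\|\omega_t\|\le(1+1/n)^n/D\le e/D$, and therefore

$$\|Pc_t\|_1\le\sqrt k\,\|c_t\|_2\le\sqrt{e/256}<1/8.$$

For $t<1/8$ we use $\|Pc_t\|_1\le1$. The last integral is thus at most $1/4$. □

PROOF OF THEOREM 4. We combine Lemma 6 with the Gaussian conditioning used in lower bounds for trace estimation (see, e.g., [22]). Let $W$ be a standard Gaussian vector in the real Euclidean space of self-adjoint $D\times D$ matrices with the Hilbert–Schmidt norm. Put $B=W/(8\sqrt D)$. Since $\|W\|/\sqrt D\to2$ in probability, the event $\mathcal E=\{\|B\|\le1/2\}$ has probability greater than $2/3$ for small $\varepsilon$.

Suppose that an algorithm has the stated accuracy and uses at most $k=D/256$ products. We may assume that, on every input, it asks for exactly $k$ products $Wx_1,\dots,Wx_k$ at orthonormal vectors. By Chebyshev's inequality, its output $\hat f$ satisfies

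$$\mathbf P\big(\mathcal E,\ |\hat f-f(B)|\le2\varepsilon\big)\ge\tfrac34\mathbf P(\mathcal E)>\tfrac12. \tag{7}$$

Condition on the internal randomness of the algorithm. Each answer reveals the orthogonal projection of $W$ onto a space of matrices determined by the earlier answers. By induction, the complementary projection remains standard Gaussian. Thus, if $Q$ is the projection onto $\{x_1,\dots,x_k\}^\perp$, then given the answers $QWQ$ is a standard Gaussian self-adjoint matrix on the range of $Q$. Write

$$W=W_0+\zeta\,Q/\sqrt{D-k},\qquad\operatorname{tr}(QW_0)=0.$$

Given the answers and $W_0$, the output $\hat f$ is fixed and $\zeta$ is standard normal.

By convexity, the values of $\zeta$ for which $\mathcal E$ holds form an interval. On this interval, Lemma 6 gives $df/d\zeta\le-1/(32D)$. Hence the event in (7) confines $\zeta$ to a set of length at most $128D\varepsilon\le1$. Its probability is then at most $(2\pi)^{-1/2}<1/2$, which contradicts (7). Finally, $k>2^{-16}/\varepsilon$. □

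REMARK 3. In Theorem 4 we have $\|G\|\le\frac12+2n\log n$. So Theorem 3(i) solves these problems with $\varepsilon^{-1}$ products, times a power of $\log(1/\varepsilon)$, and the optimal exponent of $1/\varepsilon$ is exactly 1.

REMARK 4. We have not determined the optimal dependence on the time horizon. The bound (3) improves on the bound $\|A\|^2/N$ for independent trajectories as soon as $N>8J$. The price of the coupling is that the $N$ wave functions must be stored together. The constants in Sections 4 and 5 are large and have not been optimized, and we report no numerical tests.
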